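\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\demand}{demand}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\sdiff}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Quasipolynomial $(2+\eps)$-Approximation\\ for Planar Sparsest Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-uniform sparsest cut asks for a bipartition of a graph that minimizes the cost of the edges cut per unit of demand separated. Cohen-Addad, Gupta, Klein, and Li showed that on planar graphs it has a randomized $(2+\eps)$-approximation in quasipolynomial time.

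We give a short, self-contained proof. A cut that minimizes $\cost^{1+\eta}/\demand$, for a small $\eta>0$, turns out to be a near-optimal dual cycle with no significant shortcuts. Such a cycle can be split recursively along the boundaries of balls, and a single linear program then finds a cut within a factor of two. The proof needs no patching procedure, no low-diameter decompositions, and no lifted variables. The algorithm is deterministic, and adjusting one parameter lowers its running time from $n^{O(\eps^{-1}\log^2 n)}$ to $n^{O(\eps^{-1}\log n\log\log n)}$.
\end{abstract}

\section{Introduction}

An instance of \emph{non-uniform sparsest cut} consists of an $n$-vertex graph $G=(V,E)$, a nonnegative cost on each edge, and a nonnegative demand $d(s,t)$ on each pair of vertices. For $U\subseteq V$, let $\cost(U)$ be the total cost of the edges with exactly one end in $U$, and let $\demand(U)$ be the total demand of the pairs with exactly one member in $U$. Among the sets with positive demand, we seek one of least \emph{sparsity}:
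\[
  \Phi(U):=\frac{\cost(U)}{\demand(U)},\qquad \Phi^*:=\min_U \Phi(U).
\]

When $G$ is planar and the demands are arbitrary, Rao~\cite{Rao99} obtained an $O(\sqrt{\log n})$-approximation. Two decades later, Cohen-Addad, Gupta, Klein, and Li~\cite{CGKL21} reached the ratio $2+\eps$ with a randomized quasipolynomial algorithm. Their proof builds a hierarchy of random low-diameter partitions and merges their parts. It then follows a growing collection of patched cycles through a virtual run of the algorithm, and finally rounds a lifted linear program. We reprove their theorem, in deterministic form, without this machinery.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\eps\in(0,1]$, non-uniform sparsest cut on planar graphs has a deterministic $(2+\eps)$-approximation algorithm with running time $n^{O(\eps^{-1}\log^2 n)}$.
\end{theorem}

As usual, running times omit a factor polynomial in the bit length of the input. The only outside facts we use are planar duality and polynomial-time linear programming. One further calculation, which Theorem~\ref{thm:main} does not need, gives a better bound.

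\begin{theorem}\label{thm:faster}
The running time in Theorem~\ref{thm:main} can be reduced to $n^{O(\eps^{-1}\log n\log\log n)}$.
\end{theorem}

\subsection{Related Work}

\emph{The Earlier Proof.} The closest work is~\cite{CGKL21}, which contains the only other proof of the theorem that we know. We keep its plan: view the cut as a dual cycle, show that a near-optimal cycle has few crossings at each node of a nondeterministic tree, and round a linear program over that tree. We also take from it the rounding of edge costs, and the observation that splitting a cycle along a shortest path loses no demand. Its use of a nondeterministic tree goes back to Bartal, Gottlieb, and Krauthgamer~\cite{BGK16}.

\emph{Rounding on Trees.} Chlamt\'a\v{c}, Krauthgamer, and Raghavendra~\cite{CKR10} applied top-down rounding to sparsest cut on graphs of bounded treewidth. Gupta, Talwar, and Witmer~\cite{GTW13} obtained the factor $2$ there by conditional independence, and our analysis follows theirs; see also~\cite{CMV21}, and~\cite{LNS16} for constrained \textsc{Max-Cut}. Our constraints are the standard linear description of a dynamic program~\cite{MRC90}. In place of lifted variables we use the concave relaxation of \textsc{Max-Cut} due to Ageev and Sviridenko~\cite{AS04}.

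\emph{Embeddings.} A recent preprint~\cite{OAI26} announces that planar metrics embed into $L_1$ with constant distortion, which bounds the integrality gap of the metric relaxation by a constant. Le~\cite{Le26} embeds planar metrics stochastically into graphs of treewidth $O(\eps^{-1}\log n)$, obtaining approximation schemes for connectivity problems. We use neither result.

\emph{Hardness.} Any ratio below $17/16$ is NP-hard to achieve already for treewidth two, and hence for planar graphs~\cite{GTW13}.

\subsection{Techniques}

The proof has three steps.

\begin{enumerate}
\item \emph{A Cycle Without Shortcuts.} For the analysis, choose the cut that minimizes $\cost^{1+\eta}/\demand$, where $\eta\approx\eps/\log n$. It is nearly optimal. Since the objective rewards splitting a cut into smaller ones, this cut is a dual cycle $C$, and no dual path can shortcut $C$ by a factor of more than $K=O(1/\eta)$. This one choice replaces patching. It resembles the way Koml\'os and Szemer\'edi~\cite{KS96} extract an expander by maximizing a perturbed density.

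\item \emph{Fences.} Given an arc of $C$, grow a ball around $O(K)$ evenly spaced points on it. As $C$ has no shortcuts, distant parts of $C$ stay out of the ball. Averaging over the radius, as in region growing~\cite{LR99}, gives a boundary that $C$ crosses only $O(K)$ times. The boundary yields a cycle of $G$, which we call a fence. A fence and its crossings can be guessed from $n^{O(K)}$ possibilities, and $O(\log n)$ rounds of such guesses determine the whole cut.

\item \emph{The Linear Program.} We arrange all sequences of guesses in a tree, and write a program with one variable per node. Its rounding preserves the expected cost and at least half of the demand.
\end{enumerate}

\section{Notation and Preliminaries}

Graphs may have parallel edges and loops. Cycles are simple, but may have length one or two. We often identify a path or a cycle with its edge set. In a graph $H$, the \emph{cut} $\delta_H(X)$ consists of the edges with exactly one end in $X$, and $\dist_H$ counts the edges of a shortest path. An edge set is \emph{even} if it gives every vertex even degree, with loops counted twice.

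If $\eps<1/n$, trying all $2^n\le 2^{1/\eps}$ sets meets our time bounds. So let $\eps\ge 1/n$. The following routine reduction is proved in \S\ref{app:unit}.

\begin{lemma}\label{lem:unit}
At the price of a factor $1+\eps$ in the ratio and a polynomial factor in the time, we may assume that $G$ is a connected planar multigraph with $m$ edges, all of cost $1$, where $2\le m=O(n^3)$.
\end{lemma}

\paragraph{Planar duality.} Fix an embedding of $G$ and let $G^*$ be its dual, a connected graph whose edges we identify with those of $G$. We need three textbook facts.

\begin{proposition}[e.g., {\cite[\S1.9 and \S4.6]{Diestel}}]\label{prop:dual}
\leavevmode
\begin{enumerate}
\item[(i)] The cuts of $G$ are exactly the even edge sets of $G^*$.
\item[(ii)] If $D$ and $V(G^*)\setminus D$ are nonempty and both induce connected subgraphs of $G^*$, then $\delta_{G^*}(D)$ is a cycle of $G$.
\item[(iii)] The edges at any vertex of $G$ form a closed walk in $G^*$, the boundary of a face.
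\end{enumerate}
\end{proposition}

\section{The Guess Tree}\label{sec:tree}

Set
\[
  K:=\lceil 8\eps^{-1}\log_2 m\rceil\ \ge 8,\qquad h:=\lceil\log_{8/7}m\rceil .
\]
A \emph{region} is a nonempty set $R\subseteq V$ such that $G[R]$ is connected. For $S\subseteq V(G^*)$, the \emph{ball} $B(S,r)$ is the set of vertices of $G^*$ at distance at most $r$ from $S$.

\begin{definition}[Fences and Guesses]
A \emph{fence} is a cycle of $G$ with edge set $\delta_{G^*}(D)$, where $D$ is the vertex set of a component of $G^*-B(S,r)$, for some $S$ with $|S|\le 2K$ and some integer $r\le m$.

A \emph{guess} for a region $R$ is a graph $Q$, which is either a fence or $G[R]$, together with a coloring $V(Q)\to\{0,1\}$ in which at most $8K$ edges of $Q$ are bichromatic.
\end{definition}

\begin{definition}[Guess Tree]
The rooted tree $\calT$ has \emph{region nodes} and \emph{guess nodes}.
\begin{itemize}
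\item The root is a region node of level $0$ with region $V$.
\item A region node of level $j<h$ with region $R$ has one child guess node for each guess for $R$. Region nodes of level $h$ have no children.
\item A child guess node with graph $Q$ \emph{colors} the vertices of $R\cap V(Q)$ as its guess prescribes. For each component of $G[R\setminus V(Q)]$ it has one child, a region node of level $j+1$ whose region is that component.
\end{itemize}
\end{definition}

\begin{definition}[Selection]
A \emph{selection} is a subtree of $\calT$ that contains the root, exactly one child of each of its region nodes, and all children of each of its guess nodes.
\end{definition}

In a selection, a vertex of $G$ is handed down from region to region until it is colored. It cannot reach level $h$, because every selected region node has a child. So each vertex is colored by exactly one selected node. We say that the selection \emph{encodes} the set of vertices colored $1$.

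\begin{lemma}\label{lem:size}
The tree $\calT$ has $m^{O(Kh)}=n^{O(\eps^{-1}\log^2 n)}$ nodes, and can be built within the same time bound.
\end{lemma}

\begin{proof}
There are $m^{O(K)}$ choices of $(S,r,D)$. Since $Q$ is connected, its coloring is determined by the bichromatic edges and the color of one vertex. Hence the guesses for a region number $m^{O(K)}$ and can be listed in that time. A guess node has at most $n\le m+1$ children, and the depth is at most $2h$.
\end{proof}

\section{The Structure Theorem}\label{sec:structure}

\begin{theorem}\label{thm:structure}
Some selection of $\calT$ encodes a set $U$ with $\Phi(U)\le(1+\eps)\Phi^*$.
\end{theorem}

The theorem follows from two lemmas, which we prove in \S\ref{sec:cycle} and \S\ref{sec:fence}.

\begin{lemma}[No Shortcuts]\label{lem:cycle}
There is a set $U$ with $\Phi(U)\le(1+\eps)\Phi^*$ such that $C:=\delta_G(U)$ is a cycle of $G^*$, and
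\[
  \dist_C(u,v)\le K\cdot\dist_{G^*}(u,v)\qquad\text{for all vertices $u,v$ of $C$.}
\]
\end{lemma}

Fix this $U$ and $C$. An \emph{arc} is a set of consecutive edges of $C$, possibly all of them.

\begin{lemma}[Fence Lemma]\label{lem:fence}
For every arc $A$ with $|A|\ge 8K$ there is a fence $Q$ such that
\begin{enumerate}
\item[(a)] at most $6K$ edges of $Q$ belong to $C$, and
\item[(b)] for every connected subgraph $F$ of $G-V(Q)$, the set $E(F)\cap A$ lies in an arc of length at most $\frac78|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We build the selection from the root down. Each chosen guess colors $Q$ by membership in $U$, so its bichromatic edges are the edges of $Q$ in $C$. We maintain that, for each selected region $R$ of level $j$, the edges of $C$ in $G[R]$ lie in an arc $A$ with $|A|\le(7/8)^j|C|$. At the root, take $A=C$.

If $|A|<8K$, choose $Q=G[R]$. This is a valid guess, and it has no children. Otherwise choose the fence of Lemma~\ref{lem:fence}. It is a valid guess by~(a), and its children satisfy the invariant by~(b). At level $h-1$ we have $|A|\le(7/8)^{h-1}m\le 8/7$, so the first case applies and level $h$ is never reached. The resulting selection encodes $U$.
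\end{proof}

\subsection{A Cycle Without Shortcuts}\label{sec:cycle}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $\eta:=8/K$, so that $\eta\le1$ and $m^\eta\le 2^\eps\le 1+\eps$. Among the sets with positive demand, let $U$ minimize $\cost(U)^{1+\eta}/\demand(U)$, and let $\mu>0$ be the minimum. Every such set has cost between $1$ and $m$. Comparing $U$ with a sparsest cut therefore gives
\[
  \Phi(U)\le\mu\le m^\eta\,\Phi^*\le(1+\eps)\Phi^* .
\]

Suppose that $C=\delta_G(U)$ is the symmetric difference $C_1\sdiff C_2$ of two even sets of $G^*$. By Proposition~\ref{prop:dual}(i) we can write $C_i=\delta_G(U_i)$. Since $G$ is connected, $U$ is $U_1\sdiff U_2$ or its complement, so every pair separated by $U$ is separated by $U_1$ or by $U_2$. The minimality of $\mu$ now gives
\begin{equation}\label{eq:split}
  |C|^{1+\eta}=\mu\demand(U)\le\mu\demand(U_1)+\mu\demand(U_2)\le|C_1|^{1+\eta}+|C_2|^{1+\eta}.
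\end{equation}

We apply~\eqref{eq:split} twice. First, $C$ is nonempty and even, so it contains a cycle $C_1$ of $G^*$, and $C_2:=C\setminus C_1$ is even. If $C_2$ were nonempty, \eqref{eq:split} would contradict the strict superadditivity of $z\mapsto z^{1+\eta}$. Thus $C$ is a cycle.

Second, take distinct vertices $u,v$ of $C$ and a shortest $u$--$v$ path $P$ in $G^*$. Put $L:=|C|$, $\ell:=\dist_C(u,v)$, $p:=|P|$, and $z:=\ell+p$. Note that $p\le\ell\le L/2$. Let $C_1$ and $C_2$ be the symmetric differences of $P$ with the shorter and the longer $u$--$v$ arc of $C$. These sets are even, with $|C_1|\le z$ and $|C_2|\le L-z+2p\le L$. Dividing~\eqref{eq:split} by $L^\eta$ gives $L\le z(z/L)^\eta+(L-z+2p)$, that is,
\begin{equation}\label{eq:chord}
  2p\ \ge\ z\bigl(1-(z/L)^\eta\bigr).
\end{equation}
If $p>\ell/2$, then $\ell\le Kp$ as required. Otherwise $z\le 3L/4$. Bernoulli's inequality gives $(3/4)^\eta\le1-\eta/4$, so~\eqref{eq:chord} yields $2p\ge\ell\eta/4=2\ell/K$.
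\end{proof}

\subsection{Finding a Fence}\label{sec:fence}

\begin{proof}[Proof of Lemma~\ref{lem:fence}]
Let $\rho:=\lfloor|A|/(8K)\rfloor\ge1$, so that $|A|/8\le 2K\rho\le|A|/4$. Let $I$ consist of the first $2K\rho$ edges of $A$. Let $J$ be the arc obtained by extending $I$ along $C$ by $2K\rho$ edges at each end. Then
\[
  |A\setminus I|\le\tfrac78|A|\qquad\text{and}\qquad|J|=6K\rho\le\tfrac34|A| .
\]
In particular, $C\setminus J$ is a nonempty path.

Let $S$ consist of $2K$ vertices of $I$ spaced $\rho$ apart, starting with the first. For each integer $r$ with $\rho\le r<2\rho$, the ball $B(S,r)$ has two properties.
\begin{enumerate}
\item[(P1)] \emph{It contains the path $I$ and is connected.} Each vertex of $I$ is within distance $\rho$ of $S$. Each vertex of the ball is joined to $S$, and hence to $I$, by a shortest path inside the ball.
\item[(P2)] \emph{It contains no vertex of the path $C\setminus J$.} Such a vertex is at distance at least $2K\rho$ from $S$ along $C$. By Lemma~\ref{lem:cycle}, it is at distance at least $2\rho$ from $S$ in $G^*$.
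\end{enumerate}
The $\rho$ cuts $\delta_{G^*}(B(S,r))$ are pairwise disjoint, and by (P2) they meet $C$ only in $J$. So one of these balls, call it $B$, has at most $|J|/\rho=6K$ edges of $C$ in its cut.

Let $D$ be the vertex set of the component of $G^*-B$ that contains $C\setminus J$. The complement of $D$ is connected, since $B$ is connected and every other component of $G^*-B$ has an edge to $B$. By Proposition~\ref{prop:dual}(ii), $\delta_{G^*}(D)$ is a cycle $Q$ of $G$, and hence a fence. Since $\delta_{G^*}(D)\subseteq\delta_{G^*}(B)$, part~(a) holds.

For part~(b), consider any vertex of $F$. Its incident edges in $G$ form a closed walk in $G^*$, by Proposition~\ref{prop:dual}(iii). The vertex is not on $Q$, so this walk avoids $\delta_{G^*}(D)$ and stays entirely inside or entirely outside $D$. The walks of adjacent vertices share an edge, and $F$ is connected. Thus, viewed in $G^*$, the edges of $F$ all lie inside $D$ or all lie outside $D$. In the first case they avoid $I$, so $E(F)\cap A\subseteq A\setminus I$. In the second they avoid $C\setminus J$, so $E(F)\cap A\subseteq J$.
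\end{proof}

\section{Finding a Sparse Cut with One LP}\label{sec:lp}

\begin{theorem}\label{thm:round}
Suppose that some selection of $\calT$ encodes a set $U$ with positive demand. Then a set of sparsity at most $2\Phi(U)$ can be found deterministically, in time polynomial in the sizes of $\calT$ and the instance.
\end{theorem}

Together with Lemmas~\ref{lem:unit} and~\ref{lem:size} and Theorem~\ref{thm:structure}, this gives the ratio $2(1+\eps)^2\le 2+6\eps$ in time $n^{O(\eps^{-1}\log^2n)}$. Replacing $\eps$ by $\eps/6$ proves Theorem~\ref{thm:main}. It remains to prove Theorem~\ref{thm:round}.

\subsection{Variables and Constraints}

Each node $w$ of $\calT$ has a variable $x_w\ge0$. We require
\begin{equation}\label{eq:flow}
\begin{aligned}
  x_a&=\textstyle\sum_{b\text{ child of }a}x_b&&\text{for each region node $a$,}\\
  x_a&=x_b&&\text{for each child $a$ of a guess node $b$.}
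\end{aligned}
\end{equation}
For a guess node $b$, a vertex $v$, and a color $i$, let $x(b,v,i)$ be the sum of $x_{b'}$ over the guess nodes $b'$ in the subtree of $b$, including $b$, that give $v$ the color $i$.

For distinct $s,t\in V$, let $\spl(s,t)$ be the set of guess nodes $b$ such that the parent of $b$ has both $s$ and $t$ in its region, but no child of $b$ does. Following the pair down from the root shows that every selection contains exactly one node of $\spl(s,t)$. Define
\[
  y^-_{st}:=\sum_{b\in\spl(s,t)}\bigl|x(b,s,1)-x(b,t,1)\bigr|,\qquad
  y^+_{st}:=\sum_{b\in\spl(s,t)}\ \min_{i\in\{0,1\}}\bigl(x(b,s,i)+x(b,t,i)\bigr).
\]
The program is
\[
  \text{minimize }\ \sum_{st\in E}y^-_{st}\quad\text{ subject to }\quad\sum_{\{s,t\}}d(s,t)\,y^+_{st}\ge1,\quad\eqref{eq:flow},\quad x\ge0 .
\]
Each $y^-_{st}$ is convex and each $y^+_{st}$ is concave. With one auxiliary variable for each absolute value and each minimum, this is a linear program of size polynomial in those of $\calT$ and the instance.

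\begin{lemma}\label{lem:feasible}
The program is feasible, and its optimum is at most $\Phi(U)$.
\end{lemma}

\begin{proof}
The indicator vector of a selection encoding $U$ satisfies~\eqref{eq:flow}. Only the selected node of $\spl(s,t)$ contributes to $y^-_{st}$ and $y^+_{st}$. Both equal $1$ if $s$ and $t$ have different colors, and $0$ otherwise. Now divide the vector by $\demand(U)$.
\end{proof}

\subsection{Rounding the LP}

Take an optimal solution $x$. It is nonzero, and no variable exceeds that of its parent, so the root variable is positive. Rescale $x$ to make the root variable $1$. This preserves~\eqref{eq:flow}, and by Lemma~\ref{lem:feasible},
\begin{equation}\label{eq:ratio}
  \sum_{st\in E}y^-_{st}\ \le\ \Phi(U)\sum_{\{s,t\}}d(s,t)\,y^+_{st},\qquad\sum_{\{s,t\}}d(s,t)\,y^+_{st}>0 .
\end{equation}

Let every region node $a$ with $x_a>0$ independently pick one child, taking $b$ with probability $x_b/x_a$. Following these picks from the root gives a random selection. The probabilities along a path telescope, so each node $w$ is selected with probability $x_w$. Let $W$ be the set encoded.

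\begin{lemma}\label{lem:pair}
The set $W$ separates any two vertices $s,t$ with probability at least $y^+_{st}/2$. If $st\in E$, the probability equals $y^-_{st}$.
\end{lemma}

\begin{proof}
Nodes $b$ with $x_b=0$ are never selected and contribute nothing to $y^\pm_{st}$, so we ignore them. Condition on a node $b\in\spl(s,t)$ being selected. A node $b'$ in its subtree is then selected with probability $x_{b'}/x_b$, and exactly one selected node of this subtree colors $s$. So $s$ receives color $i$ with probability $x(b,s,i)/x_b$, and likewise for $t$. Let $p_b$ and $q_b$ be these two probabilities for color $1$.

Each of $s,t$ is either colored by $b$ or handed to a child of $b$, and they are not handed to the same child. Disjoint subtrees make independent picks, so the two colors are conditionally independent. Exactly one node of $\spl(s,t)$ is selected, and therefore
\begin{equation}\label{eq:prob}
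  \Pr[W\text{ separates }s,t]=\sum_{b\in\spl(s,t)}x_b\,(p_b+q_b-2p_bq_b).
\end{equation}
The terms of $y^+_{st}$ and $y^-_{st}$ that correspond to $b$ are $x_b\min(p_b+q_b,\,2-p_b-q_b)$ and $x_b|p_b-q_b|$.

The first claim thus follows from the inequality
\[
  p+q-2pq\ \ge\ \tfrac12\min(p+q,\,2-p-q)\qquad\text{for }p,q\in[0,1].
\]
To check it, note that both sides are unchanged by $(p,q)\mapsto(1-p,1-q)$. We may therefore assume $p+q\le1$, and then $4pq\le(p+q)^2\le p+q$.

For the second claim, adjacent vertices cannot lie in different components, so $b$ itself colors $s$ or $t$. Hence $p_b$ or $q_b$ lies in $\{0,1\}$, which makes $p_b+q_b-2p_bq_b=|p_b-q_b|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:pair} and~\eqref{eq:ratio},
\begin{equation}\label{eq:exp}
  \E[\cost(W)]\le2\Phi(U)\,\E[\demand(W)]\qquad\text{and}\qquad\E[\demand(W)]>0 .
\end{equation}
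Fix the picks one at a time, keeping~\eqref{eq:exp} true for the conditional expectations. This is possible because the current expectations are averages over the outcomes of the next pick. Among the outcomes with positive expected demand, one has a ratio of expected cost to expected demand no larger than the current ratio.

We can compute the conditional expectations from~\eqref{eq:prob}. Indeed, fixing some picks leaves a process of the same kind, with $x_w$ replaced by the product of the pick probabilities on the path to $w$. Once all picks are fixed, \eqref{eq:exp} says that $\Phi(W)\le2\Phi(U)$.
\end{proof}

\section{Concluding Remarks}

The structure theorem uses planarity only through Proposition~\ref{prop:dual}, and the rounding does not use it at all. Two questions raised in~\cite{CGKL21} are not settled here: whether the ratio $2+\eps$ can be attained in polynomial time, and whether the ratio $2$ can be attained in quasipolynomial time. For the first, fewer crossings alone would not suffice in our approach. A tree of logarithmic depth with polynomially many guesses per node is already of quasipolynomial size.

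\appendix

\section{Deferred Proofs}

\subsection{Reduction to Unit Costs}\label{app:unit}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Delete loops, merge parallel edges, and join the components by edges of cost zero. Now $G$ is connected and planar, with fewer than $3n$ edges. Let $U^*$ be optimal, and let $c$ be the largest cost of an edge in $\delta_G(U^*)$. We try every edge cost as $c$, skip any trial that yields a degenerate instance, and keep the best answer. Consider the correct value of $c$.

Contract all edges of cost above $c$, deleting loops and adding up demands. Every cut of the contracted graph is a cut of $G$ with the same cost and demand, and $U^*$ survives. If $c=0$, any surviving cut that separates demand is optimal. Otherwise let $\tau:=\eps c/(3n)$, and replace each edge $e$ by $\lfloor\cost(e)/\tau\rfloor+1$ parallel edges of unit cost. This leaves at least two and at most $O(n^2/\eps)=O(n^3)$ edges. If a set $U$ now cuts $k$ edges, then in terms of the original costs,
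\[
  \cost(U)\le\tau k\le\cost(U)+\eps c .
\]
So, after scaling by $\tau$, no cut has become cheaper. The cost of $U^*$, which was at least $c$, has grown by a factor of at most $1+\eps$.
\end{proof}

\subsection{The Faster Algorithm}

Short arcs have even weaker shortcuts than Lemma~\ref{lem:cycle} states, so the deeper levels of $\calT$ need fewer guesses.

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
At region nodes of level $j$, define fences and guesses with
\[
  K_j:=\max\bigl\{2,\lceil 8K/(j+8)\rceil\bigr\}
\]
in place of $K$. Since $\sum_{j<h}K_j=O(K\log h+h)$, the tree now has size $n^{O(\eps^{-1}\log n\log\log n)}$. Section~\ref{sec:lp} is unchanged.

Keep the cycle $C$ from \S\ref{sec:cycle}, with $L=|C|$ and $\eta=8/K$. The proof of Theorem~\ref{thm:structure} carries over if Lemma~\ref{lem:fence} holds with $K_j$ in place of $K$ for arcs with $|A|\le(7/8)^jL$. The proof of that lemma uses Lemma~\ref{lem:cycle} only in (P2). So let $\lambda:=2K_j\rho\le|A|/4$, and let $u,v$ be vertices of $C$ with $\ell:=\dist_C(u,v)\ge\lambda$. We must show that $p:=\dist_{G^*}(u,v)$ is at least $\lambda/K_j$.

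As $K_j\ge2$, we may assume $p\le\lambda/2$. Then $z:=\ell+p$ lies in $[\lambda,3L/4]$. We have $\eta\ln(L/z)\le\eta\ln m\le1$, and $1-e^{-t}\ge t/2$ for $t\in[0,1]$. Hence~\eqref{eq:chord} gives
\[
  p\ge\tfrac{\eta}{4}f(z),\qquad\text{where }f(z):=z\ln(L/z).
\]
The function $f$ is concave, and $f(3L/4)>L/5$ exceeds half of its maximum value $L/e$. It follows that $f(z)\ge\min\{f(\lambda),f(3L/4)\}\ge f(\lambda)/2$. Finally, $\ln(L/\lambda)\ge\ln4+j\ln(8/7)\ge(j+8)/8$. Therefore
\[
  p\ \ge\ \frac{\eta}{8}\,\lambda\ln\frac{L}{\lambda}\ \ge\ \frac{\lambda\,(j+8)}{8K}\ \ge\ \frac{\lambda}{K_j}.\qedhere
\]
\end{proof}

\end{document}
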